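\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}

\title{The critical window in the reverse Littlewood--Offord problem with parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$ unit vectors in $\R^d$ with $n\not\equiv d\pmod 2$. Hollom and Sorkin found a signed sum of norm at most $\sqrt{d-\eps}$, and Zhao and Li lowered this to the optimal $\sqrt{d-1}$. We prove that, for $d\ge2$ and all $0\le t\le1$, a random signed sum has norm at most $\sqrt{d-1+t^2}$ with probability at least $c_d\,t\,n^{-d/2}$. This is sharp up to the constant whenever $t\ge n^{-1/2}$, and it answers the question of whether a double-jump phase transition occurs in every dimension $d\ge3$. At radius exactly $\sqrt{d-1}$, we show that the probability can be $o(n^{-d/2})$ only if all but boundedly many of the vectors form nearly parallel pairs. In the plane we also determine the minimum probability, on a logarithmic scale, for all subexponentially small $t$.
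\end{abstract}

\maketitle

\section{Introduction}

Let $v_1,\dots,v_n\in\R^d$ be unit vectors and let $\xi_1,\dots,\xi_n$ be independent uniform signs. The reverse Littlewood--Offord problem asks how unlikely it can be that $\sum_i\xi_iv_i$ falls in a given ball about the origin. For radius $\sqrt d$ the answer is due to Beck \cite{Beck}.

\begin{theorem}[Beck]\label{thm:beck}
For each $d$ there is $c_d>0$ such that $\PP(\norm{\sum_i\xi_iv_i}\le\sqrt d)\ge c_dn^{-d/2}$ for all $v_1,\dots,v_n\in\R^d$ of norm at most $1$.
\end{theorem}

If $n\ge d$ and $n\equiv d\pmod2$, a smaller ball may contain no signed sum. The other parity is different. For $n\not\equiv d\pmod 2$ and $d\ge3$, the main theorem of Hollom and Sorkin \cite{HS} provides a signed sum of norm at most $\sqrt{d-\eps}$, with $\eps=2^{-200}d^{-112}$. Zhao and Li \cite{ZL} have since obtained the optimal radius $\sqrt{d-1}$, which was proposed by Hollom, Portier and Souza \cite{HPS}.

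These are existence results. Our main theorem shows that the full conclusion of Beck's theorem holds at every radius above $\sqrt{d-1}$, and determines how it degrades as the radius decreases. For $d\ge2$, $n\not\equiv d\pmod2$ and $0\le t\le1$, put
\[
p_d(n,t)=\inf_{v_1,\dots,v_n\in\mathbb S^{d-1}}\PP\Big(\Big\|\sum_{i=1}^n\xi_iv_i\Big\|\le\sqrt{d-1+t^2}\Big).
\]

\begin{theorem}\label{thm:main}
For every $d\ge2$ there are $c_d,C_d>0$ such that, for all $n\not\equiv d\pmod2$,
\[
p_d(n,t)\ge c_d\,t\,n^{-d/2}\quad(0\le t\le1),\qquad
p_d(n,t)\le C_d\,t\,n^{-d/2}\quad(n^{-1/2}\le t\le1).
\]
\end{theorem}

The problem goes back to Erd\H os \cite{Erdos}, who conjectured a lower bound $c/n$ for the unit disc in the plane. This fails for even $n$. For odd $n$, Swanepoel \cite{Swanepoel} showed that the disc contains a signed sum, and He, Ju\v skevi\v cius, Narayanan and Spiro \cite{HJNS} conjectured that the bound $c/n$ is correct. Hollom, Portier and Souza \cite{HPS} disproved this, but showed that $p_2(n,t)\ge c(t)/n$ for each fixed $t>0$. A construction in \cite{HS} gives $p_d(n,0)=O_d(2^{-n/2})$.

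In the plane, then, the minimum probability is zero below the critical radius, exponentially small at it, and polynomial above it. Whether this \emph{double jump} also occurs for $d\ge3$ was asked in \cite{HPS} and \cite[Section 6]{HS}, where the precise question is whether $p_d(n,t)=\Theta_{d,t}(n^{-d/2})$ for fixed $t>0$. Theorem~\ref{thm:main} gives a positive answer. Its sharp dependence on $t$ appears to be new even for $d=2$.

The proof also says something at the critical radius. By the \emph{distance} between unit vectors $v,v'$ we always mean $\min\{\norm{v-v'},\norm{v+v'}\}$.

\begin{theorem}\label{thm:critical}
For every $d\ge2$ there are $c_d,K_d>0$ with the following property. Given $n\not\equiv d\pmod2$ unit vectors in $\R^d$, let $\sigma\ge0$ be least such that all but at most $K_d$ of them can be split into pairs at distance at most $\sigma$. Then
\[
\PP\Big(\Big\|\sum_{i=1}^n\xi_iv_i\Big\|\le\sqrt{d-1}\Big)\ge c_d\,\sigma\,n^{-d/2}.
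\]
\end{theorem}

Our last result concerns $t<n^{-1/2}$. The exponent of $t$ in Theorem~\ref{thm:main} remains correct as long as $\log(1/t)=n^{o(1)}$. In the plane it then decreases, reaching $1/2$ when $\log(1/t)$ is about $\sqrt n$.

\begin{theorem}\label{thm:window}
Fix $d\ge2$ and let $n\to\infty$ with $n\not\equiv d\pmod2$.
\begin{enumerate}
\item[(i)] If $a$ is fixed and $n^{-a}\le t\le1$, then $p_d(n,t)\le t\,n^{-d/2}(\log n)^{O_a(1)}$.
\item[(ii)] Suppose that $\ell=\log(1/t)$ satisfies $\ell/\log n\to\infty$, $\ell=o(n)$ and $\ell=n^{\gamma+o(1)}$. Put $\beta=\max\{1-\gamma,1/2\}$. Then
\[
t^{1+o(1)}\le p_d(n,t)\le t^{\beta+o(1)},\qquad\text{and}\qquad p_2(n,t)=t^{\beta+o(1)}.
\]
\end{enumerate}
\end{theorem}

\subsection{Paper outline and notation}

Families of vectors are multisets, and implied constants depend only on $d$ unless indicated. Let $S(T)$ be the set of signed sums of $T$. Following \cite{ZL}, if $T\subseteq V$ we call an element of $S(T)$ a \emph{word} of $V$ with $|T|$ \emph{letters}. It is \emph{even} if $|T|$ is even. Put
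\[
f_V(x)=\min_{s\in S(V)}\norm{s+x}^2,
\]
and call $x$ \emph{deep} for $V$ if $f_V(x)>d-1$. If $x$ is deep for $V$ and $w\in S(T)$ with $T\subseteq V$, then $x+w$ is deep for $V\setminus T$. The function $f_V$ is even, and
\begin{equation}\label{eq:pm}
\min\{f_V(x+y),f_V(x-y)\}\le f_V(x)+\norm y^2 .
\end{equation}

Section~\ref{sec:constructions} contains the upper bounds, and Section~\ref{sec:prelim} the tools for the lower bounds. In Section~\ref{sec:main} we prove Theorems~\ref{thm:main} and~\ref{thm:critical} by splitting the vectors into close pairs and a core of bounded size. The core can absorb every point of a set that is thin in only one direction, which is why only one factor of $t$ is lost.

The difficulty is that the pairs must be much closer than the width of this set, however small $t$ is. This is ensured by a stability result, proved in Section~\ref{sec:stability}. It relies on an off-centre form of the theorem of Zhao and Li, which we obtain from their argument in Section~\ref{sec:words}. Section~\ref{sec:plane} gives the planar lower bound, and Section~\ref{sec:conclusion} lists what remains open.

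\section{Constructions with few short signed sums}\label{sec:constructions}

We may assume that $n$ is large. The \emph{coefficient} of a repeated vector is the sum of the signs of its copies. If there are $\Omega(n)$ copies, the coefficient takes each value with probability $O(n^{-1/2})$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $N=\lfloor1/t\rfloor$, $h=\sqrt{1-1/(4N^2)}$ and $a_\pm=he_1\pm e_2/(2N)$, so that $e_2=N(a_+-a_-)$. Take $\Omega(n)$ copies of each of $a_+,a_-,e_2,\dots,e_d$, with even multiplicities for $a_-$ and $e_2$ and odd multiplicities for the rest.

Let $k_+,k_-,l$ be the coefficients of $a_+,a_-,e_2$. The first two coordinates of the sum form the vector $ia_++ja_-$, where $i=k_++Nl$ is odd and $j=k_--Nl$ is even. Its squared norm is $(i+j)^2h^2+(i-j)^2/(4N^2)$. This equals $1$ if $(i,j)=(\pm1,0)$, and is otherwise at least $1+2/N^2>1+t^2$.

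A sum in our ball therefore has $k_-=Nl$, $k_+=\pm1-Nl$, and its last $d-2$ coordinates equal to $\pm1$. By unimodality of the binomial distribution, $N$ divides $k_-$ with probability $O(1/N+n^{-1/2})=O(t)$. Given $k_-$, the remaining conditions have probability $O(n^{-d/2})$.
\end{proof}

For smaller $t$ we introduce multiplicities into the geometric construction of \cite[Section 2]{HS}.

\begin{lemma}\label{lem:scales}
Let $k,m$ be positive integers and $b\ge20$, with $4km\le n$ and $b^k\le1/t$. Then
\[
p_d(n,t)=O(n^{-d/2})\big(m^{-k/2}+2k\,e^{-b^2/(400m)}\big).
\]
The second term may be omitted if $b\ge20m$.
\end{lemma}

\begin{proof}
For $1\le i\le k$ take $2m$ copies of $\sqrt{1-b^{-2i}}\,e_1+b^{-i}e_2$, and let $2j_i$ be its coefficient. Complete the family with $\Omega(n)$ copies of each of $e_1,\dots,e_d$, only $e_2$ having even multiplicity. Given $j_1,\dots,j_k$, the sum lies in our ball with probability $O(n^{-d/2})$.

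Suppose that all $|j_i|\le b/20$ and that not all $j_i$ vanish. Let $i$ be the first index with $j=|j_i|\ge1$. The second coordinate of the sum has modulus at least $2b^{-i}(j-1/19)$. The first is within $1.02\,b^{-2i}(j+1/19)$ of an odd integer, and the others are odd integers. The squared norm is thus at least
\[
d-1+b^{-2i}\big(4(j-1/19)^2-2.04(j+1/19)\big)>d-1+t^2 .
\]
Finally, all $j_i$ vanish with probability at most $m^{-k/2}$. The event $|j_i|>b/20$ has probability at most $2e^{-b^2/(400m)}$ by Hoeffding's inequality, and is impossible if $b\ge20m$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:window}]
In (i) we may assume $t\le n^{-1/2}$. Take $k=\lceil2a\rceil$, $b=t^{-1/k}$ and $m=\lfloor b^2/\log^2n\rfloor$. The two terms in Lemma~\ref{lem:scales} are $O(t\log^kn)$ and $o(t)$.

In (ii) take $m=\lfloor n/(4\ell)\rfloor$, $b=20\min\{m,\sqrt{m\ell}\log n\}$ and $k=\lfloor\ell/\log b\rfloor$. Then $m,k\to\infty$ and $\log m/(2\log b)\to\beta$, so $m^{-k/2}=t^{\beta+o(1)}$. The second term is either absent or at most $2\ell e^{-\ell\log^2n}$.
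\end{proof}

\section{Preliminary results}\label{sec:prelim}

The following proposition is proved in Section~\ref{sec:words}. Its case $z=0$ says that $0$ is not deep, which is the theorem of Zhao and Li.

\begin{proposition}\label{prop:word}
Let $V$ be a family of unit vectors in $\R^d$ with $|V|\not\equiv d\pmod2$. If $z$ is deep for $V$ and $\norm z\le1$, then there are $B\subseteq V$ with $|B|=d-1$ and $\zeta\in S(V\setminus B)$ with $\norm\zeta<\norm z$.
\end{proposition}

For $d-1$ vectors, the short deep points are easy to locate. Given a unit vector $u$, write $\bar x$ for the projection of $x$ onto $u^\perp$, and $\cC(u)$ for the convex cone of nonzero vectors at angle less than $20^\circ$ from $u$. Two points of $\cC(u)\cup-\cC(u)$ lie in the same cone exactly when their inner product is positive.

\begin{lemma}\label{lem:cone}
There is $\eps_1=\eps_1(d)\in(0,1)$ with the following property. Let $B$ consist of $d-1$ unit vectors orthogonal to $u$, and let $x$ be deep for $B$ with $\norm x\le\eps_1$. Then $B$ is within $O(\norm x^2)$ of an orthonormal basis of $u^\perp$, and
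\[
\norm{\bar x}\le\sqrt d\,\norm x^2,\qquad x\in\cC(u)\cup-\cC(u).
\]
\end{lemma}

\begin{proof}
Take two members $a,a'$ of the family $(B,x)$. Fix their relative sign optimally and choose the other signs at random. This gives $f_B(x)\le d-1+\norm x^2-2|\ip a{a'}|$, so $|\ip a{a'}|<\norm x^2/2$. In particular $x\ne0$, and Gram--Schmidt gives the first assertion. For small $\eps_1$ we then have $\norm{\bar x}^2\le2\sum_{b\in B}\ip xb^2\le d\norm x^4$, which gives the other two.
\end{proof}

We next show that a sum of close pairs is often small. Put $R=2(d+4)$. The first step uses a test function of the kind familiar from sphere packing bounds \cite{CE}.

\begin{lemma}\label{lem:local}
There is $c_1=c_1(d)\in(0,1)$ such that the following holds. If $\norm{w_j}\le1$ for all $j$, $\Gamma=I+\sum_jw_jw_j^T$ and $y^T\Gamma^{-1}y\le c_1$, then
$\PP(\norm{y+\sum_j\xi_jw_j}\le R)=\Omega((\det\Gamma)^{-1/2})$.
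\end{lemma}

\begin{proof}
Let $s(\omega)=\max\{1-4\norm\omega^2,0\}$ and $\chi=s^3$. Then
\[
\psi:=(R^2+\Delta)\chi=s\big(R^2s^2-24(d+4)s+96\big)\ge0 .
\]
So $k=\chi*\psi$ is continuous, nonnegative, supported in the unit ball and positive at $0$. Its Fourier transform $(R^2-\norm x^2)\widehat\chi(x)^2$ is bounded above, and is nonpositive for $\norm x\ge R$. The probability in question is therefore at least a constant times
\[
\int k(\omega)\cos\ip\omega y\prod_j\cos\ip\omega{w_j}\,d\omega .
\]
As $e^{-x^2}\le\cos x\le e^{-x^2/2}$ on $[-1,1]$, the product lies between $e^{-\omega^T\Gamma\omega}$ and $e^{(1-\omega^T\Gamma\omega)/2}$ on the unit ball. Using $\cos\ip\omega y\ge1-\ip\omega y^2/2$ and $\Gamma\succeq I$, we see that the integral is at least $(\det\Gamma)^{-1/2}\big(\Omega(1)-O(y^T\Gamma^{-1}y)\big)$.
\end{proof}

Pairing was introduced to this problem in \cite{HJNS}, under a bound on the sum of the squared differences. We need a version that only bounds each difference separately.

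\begin{lemma}\label{lem:pairs}
Let $a_j,a_j'\in\R^d$ satisfy $\norm{a_j-a_j'}\le1$ for $j\in[N]$, and let $Q=I+\sum_j(a_ja_j^T+a_j'a_j'^T)$. A random signed sum of these $2N$ vectors has norm at most $R$ with probability $\Omega((\det Q)^{-1/2})$.
\end{lemma}

\begin{proof}
Put $m_j=(a_j+a_j')/2$ and $w_j=a_j-a_j'$. For independent sign vectors $\xi,\xi'$, write
\begin{equation}\label{eq:split}
\sum_j(\xi_ja_j-\xi_j'a_j')=X-X'+\sum_{j\in J}\xi_jw_j,
\end{equation}
where $X=\sum_j\xi_jm_j$, $X'=\sum_j\xi_j'm_j$ and $J=\{j:\xi_j=\xi_j'\}$. Let $\Gamma_J=I+\sum_{j\in J}w_jw_j^T$ and $\Gamma=\Gamma_{[N]}$, so that $\Gamma_J\preceq\Gamma\preceq2Q$. Conditioning on $\xi-\xi'$ fixes $J$ and $X-X'$, and leaves the signs in $J$ independent and uniform. By Lemma~\ref{lem:local}, it suffices to show that
\begin{equation}\label{eq:target}
\PP\big((X-X')^T\Gamma_J^{-1}(X-X')\le c_1\big)=\Omega\big(\sqrt{\det\Gamma/\det Q}\big).
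\end{equation}

Tile $\R^d$ by the images under $\Gamma^{1/2}$ of cubes of squared diameter $2^{-d-1}c_1$. Let $A$ be the event that $X$ and $X'$ lie in the same tile. With probability at least $1/2$ we have $X^TQ^{-1}X\le2d$, and this ellipsoid meets $O(\sqrt{\det Q/\det\Gamma})$ tiles. By Cauchy--Schwarz, $\PP(A)=\Omega(\sqrt{\det\Gamma/\det Q})$.

For $T\subseteq[N]$, subdividing according to the signs on $T$ and applying Cauchy--Schwarz again gives $\PP(T\subseteq J\mid A)\ge2^{-|T|}$. By Cauchy--Binet, $\det\Gamma_J$ is the sum of the Gram determinants of $(w_j)_{j\in T}$ over all $T\subseteq J$ with $|T|\le d$. Hence $\E(\det\Gamma_J\mid A)\ge2^{-d}\det\Gamma$. So, given $A$, with probability at least $2^{-d-1}$ we have $\det\Gamma_J\ge2^{-d-1}\det\Gamma$. Since $\Gamma_J\preceq\Gamma$, this forces $\Gamma_J\succeq2^{-d-1}\Gamma$, and \eqref{eq:target} follows.
\end{proof}

\section{Lower bounds in every dimension}\label{sec:main}

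Our stability result says that a large separated family has no deep points near the origin, even at a scale much larger than its separation.

\begin{proposition}\label{prop:stability}
For all $d\ge2$ and $L\ge1$ there is $K$ with the following property. If $W$ consists of at least $K$ unit vectors in $\R^d$ at pairwise distances at least $\sigma$, and $|W|\not\equiv d\pmod2$, then no point of norm at most $L\sigma$ is deep for $W$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:critical} and the lower bound in Theorem~\ref{thm:main}]
Let $c=\min\{\eps_1/2,1/(9\sqrt d)\}$. Take $K$ from Proposition~\ref{prop:stability} with $L=2R$, and so large that any $K$ unit vectors include two at distance at most $c/(2R)$.

Starting from $V=(v_1,\dots,v_n)$, repeatedly remove a closest pair until at most $K+1$ vectors remain. Call the remaining family $W$. Let $\sigma$ be the distance of the last pair removed, or $0$ if there is none. After negating some vectors, the removed pairs satisfy $\norm{a_j-a_j'}\le\sigma$, while distances in $W$ are at least $\sigma$. Put
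\[
\tau=\min\big\{c,\ \inf\{\norm z:z\text{ is deep for }W\}\big\},\qquad t_*=\max\{\tau,ct\}.
\]
Then $2R\sigma\le\tau\le t_*\le c$. Both theorems will follow if we bound the probability at radius $\sqrt{d-1+t^2}$ below by $\Omega(t_*n^{-d/2})$. We may assume $t_*>0$.

The deep points of $W$ form an open set not containing $0$, so none has norm at most $\tau$. Also $f_W(x)\le d-1+\norm x^2$ by \eqref{eq:pm}. Hence
\begin{equation}\label{eq:ball}
f_W(x)\le d-1+t^2\qquad\text{if }\norm x\le t_*.
\end{equation}
We claim that, for some unit vector $u$,
\begin{equation}\label{eq:slab}
f_W(x)\le d-1+t^2\qquad\text{if }\norm x\le c\text{ and }|\ip xu|\le t_*/2 .
\end{equation}
This is immediate if $\tau=c$. Otherwise apply Proposition~\ref{prop:word} to deep points with norms tending to $\tau$. As $W$ has finitely many words, we obtain
\begin{equation}\label{eq:B}
B\subseteq W,\qquad |B|=d-1,\qquad\zeta\in S(W\setminus B),\qquad\norm\zeta\le\tau .
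\end{equation}
Take $u$ orthogonal to $B$, and let $x$ be as in \eqref{eq:slab} with $\norm x>t_*$. For one choice of sign, $y=x\pm\zeta$ satisfies $\norm{\bar y}\ge\norm{\bar x}\ge\norm x/2$. Moreover $\norm y\le2\norm x\le\eps_1$, and so $\norm{\bar y}>\sqrt d\norm y^2$ by the choice of $c$. By Lemma~\ref{lem:cone}, $y$ is not deep for $B$. Thus $x$ is not deep for $W$, which proves \eqref{eq:slab}.

Let $\Lambda$ multiply $u$ by $2R/t_*$ and $u^\perp$ by $R/c$. Lemma~\ref{lem:pairs} applies to the pairs $\Lambda a_j,\Lambda a_j'$, with $Q\preceq I+n\Lambda^2$. So the random signed sum $x$ of $V\setminus W$ satisfies the conditions in \eqref{eq:slab} with probability $\Omega(t_*n^{-d/2})$. For each such $x$, a suitable signing of $W$ occurs with probability at least $2^{-K-1}$.
\end{proof}

\section{Stability of balancing}\label{sec:stability}

Given a short deep point, we cut the family into $d-1$ vectors and as many short even words as possible. We then show that either almost all of these words are pairs, or two vectors are extremely close.

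\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Suppose that $z$ is deep for $W$, with $\tau=\norm z\le L\sigma$. Then $\tau>0$ by Proposition~\ref{prop:word}. Taking $K$ large forces $\sigma$, and hence $\tau$, to be as small as we please. We show that, for some $K_0=K_0(d)$,
\begin{equation}\label{eq:stab}
\sigma\le\max\{O(\tau^2),\ 4\tau/(|W|-K_0)\}.
\end{equation}
For large $K$ this contradicts $\tau\le L\sigma$.

\medskip\noindent\textbf{Step 1: splittings.}
A \emph{splitting} is a partition $W=B\cup T_1\cup\dots\cup T_m$, with $|B|=d-1$ and each $|T_j|$ positive and even, together with $\zeta_j\in S(T_j)$ and a unit vector $u\perp B$, such that
\begin{equation}\label{eq:points}
z\pm\zeta_1\pm\dots\pm\zeta_m\in\cC(u)\quad\text{for all choices of signs.}
\end{equation}
Proposition~\ref{prop:word} and Lemma~\ref{lem:cone} give a splitting with $m=1$, because $\ip{z+\zeta}{z-\zeta}>0$. Fix a splitting with $m$ maximal, and assume that all $\ip{\zeta_j}u\ge0$.

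By \eqref{eq:points}, $\sum_j\ip{\zeta_j}u<\ip zu\le\tau$, so the points in \eqref{eq:points} have norm at most $3\tau$. They are deep for $B$, so their projections onto $u^\perp$ have norm $O(\tau^2)$. Every signed sum of the $\bar\zeta_j$ is half the difference of two such projections. Choosing signs for one coordinate at a time gives $\sum_j\norm{\bar\zeta_j}=O(\tau^2)$. Therefore
\begin{equation}\label{eq:total}
\sum_j\norm{\zeta_j}\le2\tau .
\end{equation}

\medskip\noindent\textbf{Step 2: large parts are separated.}
Let $\eps_0=\eps_1/3$. We claim that if $|T_j|\ge4$, then all distances in $B\cup T_j$ exceed $\eps_0$. Suppose that this fails for $j=1$. Let $w$ be a shortest even word of $B\cup T_1$ with between $2$ and $|T_1|-2$ letters, so $\norm w\le\eps_0$. The point $y=z-\sum_{j\ge2}\zeta_j$ lies in $\cC(u)$ by convexity, and is deep for $B\cup T_1$.

Both $y\pm w$ are deep for the family left after removing the letters of $w$ from $B\cup T_1$. Apply Proposition~\ref{prop:word} to the shorter of them. This partitions that family into $B'\cup T'$, with $|B'|=d-1$, and gives $\zeta'\in S(T')$. Since $|T'|$ is even and lies between $2$ and $|T_1|-2$, we have
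\begin{equation}\label{eq:sandwich}
\norm w\le\norm{\zeta'}<\min\{\norm{y+w},\norm{y-w}\}.
\end{equation}
Let $u'$ be a unit normal to $B'$ and put $\cC'=\cC(u')$. All the points
\begin{equation}\label{eq:new}
z\pm w\pm\zeta'\pm\zeta_2\pm\dots\pm\zeta_m
\end{equation}
are deep for $B'$ and have norm at most $2\eps_0+6\tau\le\eps_1$, so they lie in $\cC'\cup-\cC'$.

By \eqref{eq:sandwich}, the two points $y+w\pm\zeta'$ have positive inner product, and we orient $u'$ so that both are in $\cC'$. The two points $y-w\pm\zeta'$ also share a cone. If it were $-\cC'$, then subtracting would give $w\pm\zeta'\in\cC'$, and so $\norm w>\norm{\zeta'}$, contrary to \eqref{eq:sandwich}. Hence all four points $y\pm w\pm\zeta'$ lie in $\cC'$, and so does $y$.

It follows that the angle between $u$ and $u'$ is less than $40^\circ$. Every vector in $-\cC'$ thus has negative inner product with $u$, so no $\zeta_j$ lies in $-\cC'$. Each point in \eqref{eq:new} is reached from one of our four by steps $2\zeta_j$ through such points, and a step from $\cC'$ to $-\cC'$ would itself lie in $-\cC'$. So all the points in \eqref{eq:new} lie in $\cC'$. This gives a splitting with $m+1$ even parts, contradicting maximality.

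\medskip\noindent\textbf{Step 3: close vectors in large parts.}
Let $W^*$ be the union of the $T_j$ of size at least $4$, and let $\eps_2=\eps_0/(32\sqrt d)$. If all distances in $W^*$ exceed $\eps_2$, then $|B\cup W^*|\le K_0(d)$. At least $(|W|-K_0)/2$ parts are then pairs, and \eqref{eq:total} gives \eqref{eq:stab}.

Otherwise, up to negation, there are $v,v'\in W^*$ with $\delta=\norm{v-v'}\le\eps_2$. By Step 2 they belong to different parts. We may therefore choose a point $x$ in \eqref{eq:points} in which $v$ has sign $-1$ and $v'$ has sign $+1$. Then $x+2v$ and $x+2(v-v')$ are deep for $B$.

Use an orthonormal basis of $u^\perp$ within $O(\tau^2)$ of $B$. We have
\[
d-1<f_B(x+2v)=d+3-4\norm{\bar v}_1+O(\tau),
\]
so $\norm{\bar v}_1\le1+O(\tau)$. By Step 2, $\norm{\bar v}_\infty\le1-\eps_0^2/2+O(\tau^2)$. As $\norm{\bar v}^2\le\norm{\bar v}_1\norm{\bar v}_\infty$, we get $|\ip vu|\ge\eps_0/2$. Together with $\ip{v-v'}v=\delta^2/2$, this yields
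\[
\delta\le\norm{\bar v-\bar v'}+\frac2{\eps_0}\Big(\norm{\bar v-\bar v'}+\frac{\delta^2}2\Big),
\]
and hence $\norm{\bar v-\bar v'}\ge\eps_0\delta/4$. Lemma~\ref{lem:cone}, applied to $x+2(v-v')$, now gives $\eps_0\delta/2\le8\sqrt d\,\delta^2+O(\tau^2)$. By the choice of $\eps_2$ we conclude that $\delta=O(\tau^2)$, proving \eqref{eq:stab}.
\end{proof}

\section{Deep points and short words}\label{sec:words}

Here we prove Proposition~\ref{prop:word}. The argument is that of Zhao and Li \cite{ZL}. They compress even words into single vectors, and our only addition is that one such vector may be arbitrary. We give the details, since the statement of their theorem does not cover this. We use the identity
\begin{equation}\label{eq:moment}
\E\big[(\xi^TM\xi)\,\xi\xi^T\big]=(\tr M)I+2(M-\Diag M),
\end{equation}
which holds for symmetric $M$ and $4$-wise independent uniform signs.

For $W=(w_1,\dots,w_m)$, let $P(W)=\{x\in[-1,1]^m:\sum_ix_iw_i=0\}$. A coordinate is \emph{saturated} if $|x_i|=1$, and \emph{free} otherwise. The \emph{word of a vertex} $x$ is the sum of $x_iw_i$ over its saturated coordinates.

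\begin{lemma}[\cite{ZL}]\label{lem:round}
Suppose that all $\norm{w_i}\le1$ and $f_W(0)>d-1$. Let $x$ be a vertex of $P(W)$, with free set $F$ and word $y$. Then:
\begin{enumerate}
\item[(i)] $(w_i)_{i\in F}$ is a basis, so $P(W)$ is a simple polytope of dimension $m-d$;
\item[(ii)] $\sum_{i\in T}|x_i|<1$ for every $T\subseteq F$ with $|T|\le5$;
\item[(iii)] $\norm y^2+D<1$, where $D=\sum_{i\in F}(1-\norm{w_i}^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The free vectors are independent because $x$ is a vertex. Rounding the $x_i$ to independent signs with means $x_i$ gives $f_W(0)\le|F|-\mu$, where $\mu=\sum_{i\in F}x_i^2$. This proves (i), and shows that $\mu<1$.

Suppose that (ii) fails, and assume $x_i\ge0$ on $T$. Then $\sum_T(1-x_i)\le4$. Give the sign $-1$ to at most one index of $T$, choosing $i$ with probability $(1-x_i)/4$, and $+1$ to the rest of $T$. Round $F\setminus T$ independently as before. The product of any two distinct rounding errors has mean zero, and the error at $i\in T$ has mean square $1-x_i$. So $f_W(0)\le d-\sum_Tx_i\le d-1$, a contradiction.

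For (iii), apply \eqref{eq:moment} to the Gram matrix of $(y,(w_i)_{i\in F})$ and evaluate at its kernel vector $(1,(x_i)_{i\in F})$. As $\norm{w_i}^2\ge1-D$ on $F$, we get
\[
(d-1)(1+\mu)<(1+\mu)(\norm y^2+d-D)-2\norm y^2-2\mu(1-D).
\]
This rearranges to $(1-\mu)(1-D-\norm y^2)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:word}]
By Lemma~\ref{lem:round}(i) and (iii), it suffices to find a vertex of $P(V,z)$ at which $z$ is free. Suppose that there is none, and among all such pairs $(V,z)$ take $|V|$ minimal. Put $q=\norm z^2$ and $r=|V|-d$, a positive odd integer.

\medskip\noindent\textbf{Step 1: even words are long.}
An edge of a simple polytope releases just one constraint of its initial vertex. So a coordinate that is saturated at all vertices can be \emph{reversed}: releasing it leads to a vertex where it has the opposite sign and the other saturated coordinates are unchanged. The vertices of $P=P(V)$ are the midpoints of the edges of $P(V,z)$ that reverse $z$. Thus $P$ is a simple $r$-polytope, each vertex has $r$ saturated coordinates and satisfies Lemma~\ref{lem:round}(ii), and its word $y$ has $\norm{y\pm z}<1$. Averaging,
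\begin{equation}\label{eq:short}
\norm y^2<1-q\quad\text{for the word $y$ of every vertex of $P$.}
\end{equation}
In particular $r\ge3$. We claim that
\begin{equation}\label{eq:long}
\norm w^2>1-q\quad\text{for every even word $w$ of $V$ with between $2$ and $r-1$ letters.}
\end{equation}

Suppose that a shortest such word $w$ has $\norm w^2+q\le1$. Let $V'$ be $V$ without its letters, and let $P'=P(V',w,z)$. By Lemma~\ref{lem:round}(iii), $w$ and $z$ are not both free at a vertex of $P'$. A vertex at which $w$ is saturated gives a vertex of $P(V,z)$. So $z$ is saturated at all vertices of $P'$, and can be reversed.

If $w$ were free at a vertex, the saturated members of $V'$ would form an even word $w'$ with between $2$ and $r-1$ letters, and Lemma~\ref{lem:round}(iii) would give $\norm{w'\pm z}<\norm w$. Then $\norm{w'}<\norm w$, which is impossible. So $w$ too is always saturated, and along each edge of $P'$ at least one of $w,z$ stays saturated. Choose the sign of $w$ so that $\norm{z+w}\le1$. The vertices of the hyperplane section $P(V',z+w)$ of $P'$ lie on edges of $P'$, so $z+w$ is saturated at all of them. This contradicts minimality, and proves \eqref{eq:long}.

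\medskip\noindent\textbf{Step 2: edges and polygons.}
A facet of a face of $P$ is given by an equation $x_i=\pm1$. We call $i$ its \emph{axis}, and say that the face \emph{uses} $i$. We need four facts.

\emph{(a) Vertices with the same set of saturated coordinates are equal or opposite.} Otherwise, as $r$ is odd, we may negate one if necessary so that they disagree in a positive even number of these coordinates. Half the difference of their words then contradicts \eqref{eq:short} and \eqref{eq:long}.

\emph{(b) Faces $F,F'$ of dimension $1$ or $2$ that are parallel to a common nonzero vector $h$ use a common axis.} Suppose not. Choose a vertex $x$ of $F$, and a point $y$ in a facet $E\not\ni x$ of $F$, with $y-x=\lambda h$. To do so, take an edge parallel to $h$ if there is one, and otherwise a vertex that is not extreme in the transverse direction. Let $T$ consist of the axes of $E$ and of the facets of $F$ through $x$, and define $T'$ similarly for $F'$. These are disjoint sets of size at most $3$.

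For a vertex $v$, let $[v]$ be $v$ with its free coordinates set to zero, and extend this affinely to $E$. The vector $g=[y]-[x]$ vanishes on $T'$. Also $\norm{g_T}_1\ge2$, since every vertex of $E$ gains the equation of $E$ and loses at least one equation satisfied by $x$, and losses on a given axis all have the same sign. At each vertex involved, at most five coordinates of $T\cup T'$ are free, so $\norm{(\lambda h-g)_{T\cup T'}}_1<2$. Hence $\norm{h_{T'}}_1<\norm{h_T}_1$. By symmetry the reverse inequality also holds, a contradiction.

\emph{(c) If $r-1$ coordinates are saturated at both of two vertices, their signs agree up to a global negation.} The edges through the two vertices that fix these coordinates are parallel. By (b) they have endpoints to which (a) applies.

\emph{(d) Let the facets of a face $F$ have distinct axes. If each of $k\le6$ facets of $F$ has a vertex lying on none of the other $k-1$, then $k\le\dim F+1$.} Restricted to the $k$ axes, these vertices form a strictly diagonally dominant matrix, so they are linearly independent.

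By (c), the edges of a $2$-face have distinct axes. There are at most five of them, as otherwise the first, second, fourth and fifth in cyclic order would violate (d).

\medskip\noindent\textbf{Step 3: the case $r\ge5$.}
We pass to the dual complex of a face. Its \emph{nodes} are the facets of that face, its \emph{cells} are the sets of facets through a vertex, and the link of a node is the dual of that facet. A cell is \emph{hidden} from a node $a$ if it contains neither $a$ nor a neighbour of $a$.

The dual of a $3$-face is a triangulated sphere with degrees at most $5$. By (b), any two facets of the $3$-face use a common axis. By (c) they then cannot have the same axis themselves. So the nodes have distinct axes, and any two have a common neighbour. If $b$ is a non-neighbour of $a$, the link of a common neighbour has length at most $5$, so $b$ lies in a triangle with two neighbours of $a$. By (d), applied to $a$ and four non-neighbours, each node has at most three non-neighbours.

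Suppose that a triangle $T$ is hidden from a node $a$ of degree $k$. There are then $k+4$ nodes, all of degree at least $k$, and $3k+6$ edges. So $k\le4$, and at most $k+3$ edges join $T$ to the neighbours of $a$.

Each neighbour of $a$ has at least two neighbours in $T$. Otherwise some four nodes induce two disjoint edges. Orient the axes so that all facets of the $3$-face have equations $x_i=1$. Consider the sum of the coordinates of these four nodes minus those of the other nodes. At a vertex, at most five of these coordinates are free. So this functional is positive exactly at the vertices whose triangles contain one of the two edges. These vertices induce a disconnected graph, whereas the vertices of a polytope in an open half-space induce a connected one.

It follows that $k=3$ and that exactly six edges join $T$ to the neighbours of $a$, two at each of these six nodes. We have shown:
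\begin{quote}
$(*)$ If a triangle is hidden from $a$ in the dual of a $3$-face, then this dual is an octahedron with one triangle subdivided by $a$, and the hidden triangle is the opposite one.
\end{quote}

Now suppose that a cell is hidden from $a$ in the dual of a $4$-face. The triangles separating hidden cells from the others form a nonzero cycle modulo $2$. There are at least four of them, with equality only for the boundary of a tetrahedron. Such a triangle $T$ lies in a cell $T\cup\{x\}$ with $x$ adjacent to $a$, and is hidden from $a$ in the link of $x$. By $(*)$, $x$ determines $T$ and has degree $3$ in the link of $a$.

In the link of $a$ we have $\sum(6-\deg)=12$, with every term positive. So $a$ has exactly four neighbours $a_1,\dots,a_4$, and the separating triangles are the triples of some set $\{b_1,\dots,b_4\}$, with $a_i$ corresponding to the triple omitting $b_i$. By $(*)$, the link of $a_i$ has nodes $a$ and $a_j,b_j$ for $j\ne i$. Hence no $a_j$ is adjacent to $b_j$, and these are the opposite pairs of the octahedra.

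Every choice of one node from each pair $\{a_i,b_i\}$ with an odd number of $a_i$ is therefore a cell. For a uniformly random such cell, the four choices are pairwise independent. Let $\alpha_i,\beta_i$ be the signed vectors corresponding to $a_i,b_i$. The word $y$ of the random vertex satisfies
\[
\E\norm y^2\ge\tfrac14\sum_{i=1}^4\norm{\alpha_i-\beta_i}^2>1-q,
\]
because each difference either has norm $2$ or is covered by \eqref{eq:long}. This contradicts \eqref{eq:short}.

In higher dimensions, a simplex separating a hidden cell from a non-hidden one gives, as above, a hidden cell in a link. So no face of dimension at least $4$ has a hidden cell, and in such a face any two non-adjacent nodes have a common neighbour. Start with two opposite facets of $P$ and repeatedly pass to a common neighbour. We reach a $3$-face with two facets on one axis, a contradiction.

\medskip\noindent\textbf{Step 4: the case $r=3$.}
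If $P$ uses $m$ axes, it has $2m$ facets and $6m-6$ edges. By Step 2 the number of edges is at most both $5m$ and $m(m-1)$. So $m=6$, the dual of $P$ is the icosahedron, and every two of the six axes are saturated together at some vertex. Let $\Sigma_{ij}$ be the product of their signs, which is well defined by (c), and let $\Sigma_{ii}=0$. Adjacent nodes of the icosahedron have two common neighbours, so for $i\ne j$ exactly two of the four nonzero products $\Sigma_{ij}\Sigma_{jk}\Sigma_{ki}$ are positive. Thus $\Sigma^2=5I$.

Let $g_1,\dots,g_{10}\in\{0,\pm1\}^6$ record the saturated signs at one vertex from each opposite pair. Then $g_k^T\Sigma g_k=6$ and $\sum_kg_kg_k^T=5I+2\Sigma$. Let $U$ have as columns the six vectors on the used axes. Let $Z$ have as columns the other $d-3$ vectors of $V$, followed by $z$. The columns $y_j$ of $Y=U(\Sigma+I)$ are signed sums of those of $U$. Put
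\[
p_k=1-q-\norm{Ug_k}^2>0,\qquad\delta_j=\norm{y_j}^2+q-2,\qquad\delta=\sum_j\delta_j .
\]
Since $\sum_k\norm{Ug_k}^2\ge6(5-2\sqrt5)>3$, we have $q<0.7$.

For every sign vector $\eta$, deepness of $z$ gives
\[
\norm{Z\eta}^2-\tr(Z^TZ)+\delta_j>2|\ip{Z^Ty_j}\eta| .
\]
Average this, using Szarek's inequality $\E|\ip a\xi|\ge\norm a/\sqrt2$ \cite{Szarek}. Also apply \eqref{eq:moment} to its positive left side, and average over $j$. With $e$ the coordinate vector belonging to the column $z$, we obtain
\begin{equation}\label{eq:tail}
\delta_j>\sqrt2\,\norm{Z^Ty_j},\qquad Z^TZ\succeq(1-\delta/12)I-(1-q)ee^T .
\end{equation}

The sixteen vectors $(\Sigma-I)e_j$ and $u_k=(\Sigma-I)g_k$ have odd entries and squared norm $6$, so they are sign vectors. They are distinct up to sign. Their inner products are $2$ modulo $4$, since all entries of $(\Sigma-I)^2=6I-2\Sigma$ are. Together with their negatives they therefore form a parity class of $\{\pm1\}^6$, on which the coordinates are $5$-wise independent. In particular $\sum_ku_ku_k^T=16I-(\Sigma-I)^2=10I+2\Sigma$.

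Let $M=Y^TY$. As $Y(\Sigma-I)=4U$, averaging over this class in \eqref{eq:moment} gives
\[
2(M-\Diag M)+(\tr M-16)I=-\sum_k(q+p_k)u_ku_k^T .
\]
Using $M_{jj}=2-q+\delta_j$ and comparing entries, we find that $\sum_kp_k+\delta=4(1-q)$ and
\[
M=q(I-\Sigma)+\sum_k\frac{p_k}4(4I-2u_ku_k^T)+\sum_j\frac{\delta_j}4(2I+4e_je_j^T).
\]
Let $G$ be the Gram matrix of the $d+4$ columns of $(Y,2Z)$. Put $x_j=8Z^Ty_j/\delta_j$, so that $\norm{x_j}^2<32$. Then
\begin{align*}
G\succeq{}&\begin{pmatrix}q(I-\Sigma)&0\\0&4qI-4(1-q)ee^T\end{pmatrix}
+\sum_k\frac{p_k}4\begin{pmatrix}4I-2u_ku_k^T&0\\0&4I\end{pmatrix}\\
&+\sum_j\frac{\delta_j}4\begin{pmatrix}2I+4e_je_j^T&e_jx_j^T\\x_je_j^T&2I\end{pmatrix}.
\end{align*}
Indeed, the two sides agree outside the lower right block. There the right side is $(4-\delta/2)I-4(1-q)ee^T$, and \eqref{eq:tail} applies.

Let $s_4$ denote the sum of the four smallest eigenvalues. It is the minimum trace on a four-dimensional subspace, so it is monotone and superadditive. The first matrix on the right has $s_4=3q(1-\sqrt5)+\min\{8q-4,q(1+\sqrt5)\}$. Those of the second kind have $s_4=-8+3\cdot4=4$. Those of the third kind have $s_4=10-\sqrt{4+\norm{x_j}^2}>4$. Hence
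\[
s_4(G)>\min\{(7-3\sqrt5)q,\ 4-2\sqrt5\,q\}\ge0 .
\]
But $G$ is positive semidefinite of rank at most $d$, so $s_4(G)=0$. This contradiction completes the proof.
\end{proof}

\section{The window in the plane}\label{sec:plane}

Theorem~\ref{thm:main} gives $p_d(n,t)\ge t^{1+o(1)}$ in Theorem~\ref{thm:window}(ii). It remains to show that $p_2(n,t)\ge t^{\beta+o(1)}$ when $\gamma>0$. In this range, factors $\exp((\log n)^{O(1)})$ are $t^{o(1)}$. The idea is that either some combination of pairs moves the sum well inside the unit disc at little cost, or the angles of the pairs are spaced much as in Lemma~\ref{lem:scales}.

\medskip\noindent\textbf{Step 1: choosing a scale.}
Keep the notation of Section~\ref{sec:main}. We may assume $\tau<c$, since otherwise the probability is $\Omega(1/n)$. Rotate so that $B=\{e_1\}$ in \eqref{eq:B}. By \eqref{eq:pm},
\[
f_W(2y)\le1-4g(y)+\tau^2,\qquad\text{where}\quad g(y)=|\ip y{e_1}|-\norm y^2 .
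\]
As in \eqref{eq:split}, write the signed sum of the pairs as $2y+w$, where $y=\sum_j\lambda_jm_j$ and $\lambda_j=(\xi_j-\xi_j')/2$. Given $\lambda$, the vector $w$ is symmetric, and Theorem~\ref{thm:beck} gives $\norm w\le\sqrt2\sigma\le t_*/2$ with probability $\Omega(1/n)$. By \eqref{eq:pm} and \eqref{eq:ball}, it suffices to prove that
\begin{equation}\label{eq:goal}
\PP\big(\norm y\le t_*/4\ \text{ or }\ g(y)\ge t_*^2\big)\ge t^{\beta+o(1)} .
\end{equation}

Put $y_T=\sum_{j\in T}\lambda_jm_j$ and $\kappa=t^{1/\log n}$. Let $\rho$ be the least of $4t_*,8t_*,16t_*,\dots$ such that
\begin{equation}\label{eq:nohit}
\PP(g(y_T)>\rho^2)<\kappa\quad\text{for every }T .
\end{equation}
We will show that
\begin{equation}\label{eq:conc}
\PP(\norm y\le n^{12}\rho)\ge t^{\beta+o(1)} .
\end{equation}
To see that this suffices, note that $y_T$ is the difference of two independent copies of a random vector. Tiling by squares of diameter $\rho/16$ and using Cauchy--Schwarz gives
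\[
\PP(\norm y\le n^{12}\rho)\le\sup_x\PP(\norm{y_T-x}\le n^{12}\rho)\le O(n^{24})\,\PP(\norm{y_T}\le\rho/16)
\]
for every $T$. If $\rho=4t_*$, this gives \eqref{eq:goal}. Otherwise some $T$ has $g(y_T)>\rho^2/4$ with probability at least $\kappa$. The vector $y_{T^c}$ is independent of $y_T$ and symmetric, and $\max_\pm g(y_T\pm y_{T^c})\ge g(y_T)-\norm{y_{T^c}}^2$. So \eqref{eq:goal} follows again.

\medskip\noindent\textbf{Step 2: classes.}
We may assume $\rho\le n^{-11}$, or else \eqref{eq:conc} is trivial. Write $m_j=(x_j,h_j)$, where we may take $x_j\ge0$, and note that $1-\rho^2\le\norm{m_j}^2\le1$. Call $m_j$ \emph{low} if $|h_j|\le n^{10}\rho$. Low midpoints are within $O(n^{10}\rho)$ of $e_1$.

Suppose that midpoints $(x,h)$ and $(x',h')$ satisfy $|x-x'|\le1/2$ and $|h-h'|\le|h|/5$. By \eqref{eq:nohit}, $g$ is at most $\rho^2$ at their difference. Hence
\[
9(h-h')^2-\rho^2\le|h^2-h'^2|-\rho^2\le2|x-x'|\le4(h-h')^2+4\rho^2 ,
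\]
so their difference has norm at most $2\rho$. The midpoints that are not low therefore fall into classes of diameter at most $2\rho$, with any two as above in the same class. There are $O(1)$ classes in each dyadic range of $|h|$. Let class $i$ have $N_i$ members and a representative with $|h|=\theta_i$, where $\theta_1\ge\dots\ge\theta_k$.

If the $\lambda_j$ sum to zero over each class, and over the low midpoints, then $\norm y\le n^{12}\rho$. A sum of $N\ge1$ of the $\lambda_j$ vanishes with probability
\[
4^{-N}\binom{2N}N\ge\varphi(N)^{-1/2},\qquad\text{where}\quad\varphi(N)=\frac{16N+4}5,
\]
because $(4N+1)16^{-N}\binom{2N}N^2$ is increasing in $N$. So we may assume $k\ge1$, and \eqref{eq:conc} will follow from
\begin{equation}\label{eq:prodN}
\prod_i\varphi(N_i)\le t^{-2\beta-o(1)} .
\end{equation}

Let $J_i=\min\{N_i,\lfloor\sqrt{N_i\ell}/\log^2n\rfloor\}\ge1$. At most $\ell/\log^2n$ classes have $N_i>n\log^2n/\ell$, and they contribute $t^{-o(1)}$ to \eqref{eq:prodN}. For any other class, either $J_i=N_i$, or
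\[
\frac{\log\varphi(N_i)}{\log\varphi(J_i)}=\frac{2\log N_i}{\log N_i+\log\ell}+o(1)\le2(1-\gamma)+o(1).
\]
It is thus enough to prove that
\begin{equation}\label{eq:prodJ}
\prod_i\varphi(J_i)\le t^{-1-o(1)} .
\end{equation}

\medskip\noindent\textbf{Step 3: the spacing of the classes.}
Let $\nu(\theta)$ count the low midpoints and the members of classes with $\theta_i\le\theta$. Call $i$ \emph{regular} if $n^{20}\rho\le\theta_i\le n^{-10}$ and $\nu(\theta_i)\le2\nu(n^{-10}\theta_i)$. As $\nu$ can double only $O(\log n)$ times, all but $O(\log^2n)$ indices are regular. Put
\[
r_i=\sum_{l>i}J_l\theta_l,\qquad s_i=\sum_{l>i}J_l\theta_l^2,\qquad\Phi_i=2r_i+\sqrt{2r_i^2-s_i}.
\]
We claim that
\begin{equation}\label{eq:spacing}
\Phi_i\le(1+O(n^{-4}))\,\theta_i\quad\text{for regular }i .
\end{equation}

Write $\theta=\theta_i$. Choose integers $0\le j_l\le J_l$ for the $O(\log n)$ indices $l>i$ with $\theta_l>n^{-10}\theta$, and suppose that $r=\sum_lj_l\theta_l\le\theta$. Prescribe the sum of the $\lambda_j$ to be $\pm1$ on class $i$ and $\pm j_l$ on class $l$, with signs chosen so that class $i$ contributes upwards and the others downwards. On the $\nu(n^{-10}\theta)$ midpoints below these classes, prescribe the sum that makes the total zero. Regularity makes this possible.

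A sum of $N$ of the $\lambda_j$ equals a given integer $j\in[-N,N]$ with probability at least $e^{-2j^2/N}/(2N+1)$. By regularity and Cauchy--Schwarz,
\[
\frac{(1+\sum_lj_l)^2}{\nu(n^{-10}\theta)}\le\frac1{N_i}+\sum_l\frac{j_l^2}{N_l}=O(\ell/\log^3n).
\]
So our prescriptions all hold with probability at least $\kappa$.

Let $T$ be the set of indices involved, and use $x_j=1-h_j^2/2+O(h_j^4+\rho^2)$. Under the prescriptions,
\[
\ip{y_T}{e_2}=\theta-r+O(n^{-9}\theta),\qquad
2|\ip{y_T}{e_1}|\ge\theta^2-\sideset{}{'}\sum_lj_l\theta_l^2-O(n^{-9}\theta^2),
\]
and $\ip{y_T}{e_1}=O(n\theta^2)$. The primed sum is over classes on the same side of the horizontal axis as class $i$. By Step 2, these have $\theta_l\le0.8\,\theta$. Now \eqref{eq:nohit} implies
\begin{equation}\label{eq:quad}
2(\theta-r)^2\ge\theta^2-\sideset{}{'}\sum_lj_l\theta_l^2-O(n^{-9}\theta^2).
\end{equation}
The primed sum is at most $0.8\,\theta r$, so \eqref{eq:quad} excludes $0.45\,\theta\le r\le\theta$. In particular each $\theta_l$ is below $0.45\,\theta$. Increasing the $j_l$ one unit at a time, we see that $r<0.45\,\theta$ even when all $j_l=J_l$. For this choice $r=r_i+O(n^{-9}\theta)$, so $\theta>2r_i$, and \eqref{eq:quad} gives $(\theta-2r_i)^2\ge2r_i^2-s_i-O(n^{-9}\theta^2)$. This proves \eqref{eq:spacing}.

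\medskip\noindent\textbf{Step 4: multiplying over the scales.}
For every $i$ we have
\[
\Phi_{i-1}=2r_i+2J_i\theta_i+\sqrt{2r_i^2-s_i+4J_ir_i\theta_i+(2J_i^2-J_i)\theta_i^2}\ \ge\ \Phi_i .
\]
If $i$ is regular, replacing $\theta_i$ by $\Phi_i$ increases the middle expression by a factor of at most $1+O(n^{-4})$. Since $r_i\ge\Phi_i/(2+\sqrt2)\ge\Phi_i/4$, the result is at least
\[
\big(2-\sqrt2+(2+\sqrt2)J_i\big)\Phi_i\ge\varphi(J_i)\Phi_i .
\]
Now $\Phi_0\le4n$ and $\Phi_{k-1}\ge\theta_k\ge ct$. The product of $\varphi(J_i)$ over regular $i<k$ is therefore $O(n/t)$. The remaining $O(\log^2n)$ factors are at most $4n$ each. This proves \eqref{eq:prodJ}, and with it Theorem~\ref{thm:window}. \qed

\section{Concluding remarks and open problems}\label{sec:conclusion}

We have determined $p_d(n,t)$ up to a constant factor only for $t\ge n^{-1/2}$. We do not know whether the logarithmic factors in Theorem~\ref{thm:window}(i) are needed. For $d\ge3$ and $\gamma>0$, a gap also remains in the exponent.

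\begin{question}
For $d\ge3$ and $t=\exp(-n^\gamma)$ with $0<\gamma<1$, does $\log p_d(n,t)/\log t$ converge, and does the limit depend on $d$?
\end{question}

It would also be interesting to describe the families of opposite parity with $f_V(0)=d-1$. Deleting a parallel pair cannot decrease $f_V(0)$, so Proposition~\ref{prop:stability} suggests looking for a description by parallel pairs and a bounded remainder. The remainder need not be orthonormal. The six unit vectors $(e_i-e_j)/\sqrt2$, $1\le i<j\le4$, span a three-dimensional space and include no parallel pair. Each of their signed sums is $1/\sqrt2$ times a vector with four odd entries, and so has squared norm at least $2$.

\end{document}
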